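# A one-page proof of Ky Fan majorization for a sum of two tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alhejji and Kelson-Packer proved that $\lambda(\bigotimes_i A_i+\bigotimes_i B_i)$ is majorized by $\bigotimes_i\lambda(A_i)+\bigotimes_i\lambda(B_i)$ for positive semidefinite $A_i,B_i$ and any number of factors. We give a short, self-contained proof. LU factorization bounds the rank of a product of two spectral projections, and integrating an elementary inequality for these projections gives the theorem.

## 1. Introduction

For a Hermitian matrix $H$, let $\lambda(H)$ be its vector of eigenvalues in nonincreasing order. For $u,v\in\mathbb R^N$, write $u\prec v$ if, for each $k$, the sum of the $k$ largest entries of $u$ is at most the corresponding sum for $v$, with equality for $k=N$.

**Theorem 1** (Alhejji and Kelson-Packer [2]). *For $i=1,\dots,n$, let $A_i$ and $B_i$ be positive semidefinite operators on $\mathbb C^{d_i}$. Then*
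$$
\lambda\Big(\bigotimes_{i=1}^n A_i+\bigotimes_{i=1}^n B_i\Big)\ \prec\ \bigotimes_{i=1}^n\lambda(A_i)+\bigotimes_{i=1}^n\lambda(B_i).
$$

### Previous work

The case $n=1$ is due to Fan [3], and the case $n=2$ to Alhejji [1]. Wolf and Zhou [6] gave a short proof for $n=2$ that allows any number of summands, and they extended it to singular values. Their argument is specific to two factors: with three factors and three summands the statement is false [2]. For two summands they also cite Guterman. I have not seen that work, and I compare below with [2], the only proof for general $n$ available to me.

The proof in [2] has three parts.

1. It reduces the theorem to projections by means of a linear programming bound [1, Theorem 3.2]. This requires the bound to be tight for commuting matrices, which is proved by total unimodularity and a further combinatorial argument [1, §§3.1, 3.3 and Appendix].
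2. It bounds the dimension of an intersection of subspaces. This uses the normal form for a pair of flags and an inductive rearrangement inequality on products of chains [2, Lemma 3.1, Propositions 3.2 and 3.3].
3. It converts the dimension bound into a majorization for two projections, using Fan's theorem [2, Lemma 3.4].

### What is new

The contribution is the proof in Section 2, which replaces all three parts.

1. The linear program and its tightness theorem are replaced by one integration.
2. The flags and the rearrangement inequality are replaced by an LU factorization. An upper bound on rank need only be checked for generic matrices, so no permutations arise.
3. The majorization for two projections is replaced by the fact that the sum of two mutually orthogonal projections is at most $I$.

Nothing from [1, 2, 6] is assumed, nor is Fan's theorem. Apart from the spectral theorem, we use one textbook fact, which is Gaussian elimination without pivoting [4, §3.5]: *a square matrix whose leading principal minors are all nonzero is a product $LR$ with $L$ lower triangular and $R$ upper triangular.* Section 3 records two extensions that have the same proof.

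The idea of comparing spectral projections indexed by down-sets comes from [1, 2]. Lemma 2 below is a rank form of [2, Proposition 3.3], with a new proof. Writing a matrix as an integral of its spectral projections is the standard layer-cake formula, whose discrete form is also used in [6]. The choice of the threshold $t$ is classical in majorization theory [5, Chapter 4].

## 2. The proof

Index the standard basis of $\bigotimes_i\mathbb C^{d_i}$ by $X=\prod_i\{1,\dots,d_i\}$. Write $z\le x$ if $z_i\le x_i$ for all $i$. A set $S\subseteq X$ is a *down-set* if $z\le x$ and $x\in S$ imply $z\in S$. Let $E_S$ be the diagonal projection onto the coordinates in $S$. All projections are orthogonal, $\le$ between matrices is the positive semidefinite order, and $r_+=\max(r,0)$.

**Lemma 2.** *If $W=\bigotimes_i W_i$ with $W_i\in\mathbb C^{d_i\times d_i}$, and $S,T\subseteq X$ are down-sets, then*
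$$
\operatorname{rank}(E_SWE_T)\le|S\cap T|. \tag{1}
$$

*Proof.* Suppose first that each $W_i=L_iR_i$, with $L_i$ lower and $R_i$ upper triangular. Put $L=\bigotimes_iL_i$ and $R=\bigotimes_iR_i$. A term of the sum
$$
W_{xy}=\sum_{z\in X}L_{xz}R_{zy}
$$
vanishes unless $z\le x$ and $z\le y$. For $x\in S$ and $y\in T$, these conditions force $z\in S\cap T$. Hence $E_SWE_T=E_SL\,E_{S\cap T}\,RE_T$, which has rank at most $|S\cap T|$.

In general, the leading principal minors of $W_i+\varepsilon I$ are monic polynomials in $\varepsilon$, so they are nonzero for all small $\varepsilon>0$. Thus (1) holds for $\bigotimes_i(W_i+\varepsilon I)$. Now let $\varepsilon\to0$: a limit of matrices of rank at most $r$ has rank at most $r$. ∎

*Proof of Theorem 1.* Put $A=\bigotimes_iA_i$, $B=\bigotimes_iB_i$, $a=\bigotimes_i\lambda(A_i)$ and $b=\bigotimes_i\lambda(B_i)$. Diagonalizing each factor gives
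$$
A=U\operatorname{diag}(a)U^*,\qquad B=V\operatorname{diag}(b)V^*,
$$
where $U$ and $V$ are tensor products of unitaries. The factors have nonnegative eigenvalues, so $a_x$ and $b_x$ are nonincreasing functions of $x\in X$.

Let $c_1\ge c_2\ge\cdots$ be the entries of $a+b$. Their sum is $\operatorname{tr}(A+B)$, so it suffices to show that $\sum_{j\le k}\lambda_j(A+B)\le\sum_{j\le k}c_j$ for each $k$. Fix $k$ and put $t=c_k$.

For $s\in\mathbb R$, define the spectral projections
$$
P_s=UE_{\{x:\,a_x>s\}}U^*,\qquad Q_s=VE_{\{x:\,b_x>t-s\}}V^*,
$$
and let $\Pi_s$ be the projection onto the range of $P_sQ_s$. Both index sets are down-sets, so Lemma 2 with $W=U^*V$ gives
$$
\operatorname{tr}\Pi_s=\operatorname{rank}(P_sQ_s)\le\#\{x:\ t-b_x<s<a_x\}. \tag{2}
$$
The range of $\Pi_s$ lies in that of $P_s$, so $P_s-\Pi_s$ is a projection. It is orthogonal to $Q_s$, because $\Pi_sQ_s=\Pi_sP_sQ_s=P_sQ_s$. Therefore
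$$
P_s+Q_s\le I+\Pi_s. \tag{3}
$$

Integrate over an interval $[-M,M]$ containing all the numbers $a_x$ and $t-b_x$. The integrands are step functions of $s$. Computing in the eigenbases of $A$ and $B$, we have
$$
\int_{-M}^MP_s\,ds=A+MI,\qquad \int_{-M}^MQ_s\,ds=B+(M-t)I.
$$
So, with $K=\int_{-M}^M\Pi_s\,ds\ge0$, inequalities (3) and (2) integrate to
$$
A+B\le tI+K,\qquad \operatorname{tr}K\le\sum_{x\in X}(a_x+b_x-t)_+=\sum_{j\le k}(c_j-t).
$$
Finally, let $v_1,\dots,v_k$ be orthonormal eigenvectors for the $k$ largest eigenvalues of $A+B$. Then
$$
\sum_{j\le k}\lambda_j(A+B)\le\sum_{j\le k}v_j^*(tI+K)v_j\le kt+\operatorname{tr}K\le\sum_{j\le k}c_j. \qquad ∎
$$

## 3. Two extensions

This section is not needed for Theorem 1. The argument above used only three facts:

- $X$ is a finite partially ordered set;
- $a,b:X\to\mathbb R$ are nonincreasing;
- $U,V$ are unitary, and $W=U^*V$ satisfies (1) for all down-sets $S,T$.

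In particular, neither the signs nor the product form of $a$ and $b$ matter, so we have also proved the following.

**Theorem 3.** *Let $U,V$ be tensor products of unitaries on $\bigotimes_i\mathbb C^{d_i}$, and let $a,b:\prod_i\{1,\dots,d_i\}\to\mathbb R$ be nonincreasing in each coordinate. Then*
$$
\lambda\big(U\operatorname{diag}(a)U^*+V\operatorname{diag}(b)V^*\big)\prec a+b.
$$

Taking $a$ and $b$ to be indicator functions of down-sets gives the other theorem of Alhejji and Kelson-Packer [2, Theorem 1.2].

The tensor product can also be replaced by a symmetric power, an exterior power, or any other rational representation. Write $H^\downarrow=\operatorname{diag}\lambda(H)$, and apply this notation to tuples factor by factor.

**Theorem 4.** *Let $\pi$ be a rational representation of $G=\prod_i\mathrm{GL}_{d_i}(\mathbb C)$ on a finite-dimensional Hilbert space, sending tuples of unitaries to unitaries. If $g,h\in G$ are tuples of positive definite matrices, then*
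$$
\lambda\big(\pi(g)+\pi(h)\big)\prec\lambda\big(\pi(g^\downarrow)+\pi(h^\downarrow)\big).
$$

*Proof.* Choose an orthonormal basis $(e_x)_{x\in X}$ of weight vectors, with weights $\mu_x$. Put $z<x$ if $\mu_z-\mu_x$ is a nonempty sum of positive roots.

A lower triangular element of $G$ sends a weight vector to a multiple of itself plus vectors of lower weight. An upper triangular element does the same with higher weights. So for $L\in G$ lower and $R\in G$ upper triangular, $\pi(L)_{xz}\pi(R)_{zy}$ vanishes unless $z\le x$ and $z\le y$. Since $\pi$ is multiplicative and continuous, the proof of Lemma 2 gives (1) for every $W\in\pi(G)$.

We have $\pi(g^\downarrow)=\operatorname{diag}(a)$ with all $a_x>0$. If $z<x$, then $a_z/a_x$ is a product of ratios $\lambda_p(g_i)/\lambda_q(g_i)$ with $p<q$, so it is at least $1$. Thus $a$ is nonincreasing. Likewise $\pi(h^\downarrow)=\operatorname{diag}(b)$ with $b$ nonincreasing. Finally, $\pi(g)=U\operatorname{diag}(a)U^*$ and $\pi(h)=V\operatorname{diag}(b)V^*$ for unitaries $U,V\in\pi(G)$. The three facts above hold, so the proof of Theorem 1 applies. ∎

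## References

[1] M. A. Alhejji, *Refining Ky Fan's majorization relation with linear programming*, arXiv:2410.18254.

[2] M. A. Alhejji and C. Kelson-Packer, *A majorization relation for a sum of two tensor products of positive semidefinite operators*, arXiv:2607.07913.

[3] K. Fan, *On a theorem of Weyl concerning eigenvalues of linear transformations I*, Proc. Natl. Acad. Sci. USA **35** (1949), 652–655.

[4] R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed., Cambridge University Press, 2013.

[5] A. W. Marshall, I. Olkin and B. C. Arnold, *Inequalities: Theory of Majorization and Its Applications*, 2nd ed., Springer, 2011.

[6] M. M. Wolf and Y. Zhou, *Ky Fan majorization for binary tensor products*, arXiv:2607.27116.
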